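\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varnothing}
\newcommand{\La}{\mathscr{L}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\val}{\mathrm{val}}
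\newcommand{\prof}{\mathrm{pr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sh}{\mathrm{sh}}

\title{Kripke-incompleteness and Decidability of\\ Temporal Logics of Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lattice of all axiomatic extensions of the logic of linear time with Since and Until. We first show that Blok's dichotomy holds in this lattice: a logic has degree of Kripke-incompleteness $1$ if it is valid in all infinite linear orders, and degree $2^{\aleph_0}$ otherwise. Our main theorem is that, in spite of this incompleteness, every finitely axiomatizable logic in the lattice is decidable. In fact, a single algorithm decides whether a formula is derivable from finitely many given axioms. Both theorems also hold for the language with the Stavi connectives, which has full first-order expressive power, and adding these connectives is conservative over every logic in the lattice.
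\end{abstract}

\section{Introduction}

An axiomatic system is Kripke-incomplete when its frames validate a formula that it does not prove. The first example, due to Thomason \cite{Thomason}, was a tense logic of linear time. Fine \cite{Fine74} proposed to measure the phenomenon by the \emph{degree of Kripke-incompleteness} of a logic, that is, the number of logics in a given lattice having the same frames. Blok \cite{Blok} proved that among normal modal logics the only degrees are $1$ and $2^{\aleph_0}$. Recently, Chen \cite{Chen} obtained this dichotomy for the extensions of the tense logics $\mathsf{K}_t$, $\mathsf{K4}_t$ and $\mathsf{S4}_t$. That proof needs frames of unbounded diameter, and lattices with a master modality, such as those of linear time, were left for future work.

Incompleteness matters because the usual decision methods work with frames and say little about derivability in an incomplete system. Indeed, derivability is often undecidable. For finite extensions of $\mathsf{K4}_t$ even consistency is undecidable \cite{CS}, and so are most other properties \cite{CT}. Linear frames are the classical exception. All extensions of $\mathsf{S4.3}$ are decidable by the theorems of Bull \cite{Bull} and Fine \cite{Fine71}. Zakharyaschev and Alekseev \cite{ZA} proved decidability of all finitely axiomatizable extensions of $\mathsf{K4.3}$. Wolter \cite{Wolter} proved it for all finitely axiomatizable linear tense logics, including the incomplete ones, and Litak and Wolter \cite{LW} determined their complexity.

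These results concern Prior's unary modalities. The standard language of linear temporal logic is the much stronger one with Kamp's connectives Since and Until \cite{Kamp}. The logic $\Lin$ of all linear orders in this language was axiomatized by Burgess \cite{Burgess} and Xu \cite{Xu}. The logics of many classes of linear orders are known to be decidable \cite{BG,Rab12}. Several particular systems have been shown to be complete for such classes, notably by Venema \cite{Venema} and Reynolds \cite{Reynolds}, who used the theorems of Doets \cite{Doets} on first-order axiom schemes. To our knowledge, no general result was available for arbitrary extensions of $\Lin$.

In this paper we prove three such results. First, an extension of $\Lin$ has degree of Kripke-incompleteness $1$ if every infinite linear order validates it, and degree $2^{\aleph_0}$ otherwise (Theorem~\ref{thm:dichotomy}). In particular, the logics of $\mathbb{N}$, $\mathbb{Z}$, $\mathbb{Q}$ and $\mathbb{R}$ each share their frames with continuum many incomplete logics. Second, and this is our main result, \emph{it is decidable, given formulas $\alpha$ and $\beta$, whether $\beta\in\Lin\oplus\alpha$} (Theorem~\ref{thm:main}). Thus all finitely axiomatizable extensions of $\Lin$ are decidable. One can also decide whether two finite axiom systems are equivalent, and whether a proposed system axiomatizes, say, the logic of the real line. Third, the Stavi connectives can be added conservatively to every extension of $\Lin$ (Theorem~\ref{thm:conservative}). The first two results hold for this larger language too.

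To show that $\beta\notin\Lin\oplus\alpha$, one needs a model which refutes $\beta$ and in which no \emph{definable} valuation refutes $\alpha$. The difficulty is that this condition involves definitions of unbounded depth. We introduce a calculus whose derivations are finite certificates for the existence of such models. Its main rule passes to the limit of an iterated substitution. The completeness proof condenses a supposed counterexample repeatedly, until a finite invariant repeats and this rule applies. Condensations of linear orders modulo first-order equivalence go back to L\"auchli and Leonard \cite{LL}. Computing with sets of types in order to control all first-order definitions at once is an idea from the theory of first-order separation, due to Henckell \cite{Henckell} and developed by Place and Zeitoun \cite{PZ} and by Colcombet, van Gool and Morvan \cite{CGM}.

Section~\ref{sec:pre} fixes notation and collects the known results that we use. Section~\ref{sec:degree} proves the dichotomy theorem. Section~\ref{sec:stavi} proves decidability for the language with the Stavi connectives. Section~\ref{sec:us} proves conservativity and the main theorem. Section~\ref{sec:con} lists some open problems.

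\section{Preliminaries}\label{sec:pre}

Our general references are \cite{GHR} for temporal logic and \cite{Rosenstein} for linear orders. An \emph{interval} is a nonempty convex subset of a linear order. The \emph{components} of a set are the maximal intervals contained in it. A \emph{cut} is a partition of the order into two intervals. It is a \emph{gap} if the left part has no last point and the right part has no first point. A set \emph{accumulates} on one side of a cut if it meets every interval on that side which reaches the cut. It accumulates on one side of a point $x$ if that side is nonempty and the set has a point strictly between $x$ and any point on that side.

\begin{definition}
The language $\La$ is built from propositional variables by Boolean connectives and the binary connectives $\tU$ and $\tS$. The language $\La^+$ has in addition the \emph{Stavi connectives} $\tU'$ and $\tS'$. A \emph{frame} is a nonempty strict linear order, and a \emph{model} is a frame with a valuation. At a point $x$ of a model,
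\begin{itemize}
\item $\tU(\phi,\psi)$ is true if $\phi$ is true at some $y>x$ and $\psi$ is true throughout $(x,y)$;
\item $\tU'(\phi,\psi)$ is true if there is a gap after $x$ such that $\psi$ is true between $x$ and the gap, $\neg\psi$ accumulates on the right of the gap, and $\neg\phi$ does not.
\end{itemize}
The clauses for $\tS$ and $\tS'$ are the mirror images. Let $\tF\phi=\tU(\phi,\top)$ and $\tP\phi=\tS(\phi,\top)$, with duals $\tG$ and $\tH$. Let $\tA\phi=\tH\phi\wedge\phi\wedge\tG\phi$ and $\tE\phi=\neg\tA\neg\phi$.
\end{definition}

\begin{definition}
Let $\Lin$ and $\Lin^+$ be the sets of formulas of $\La$ and $\La^+$, respectively, valid in all frames. The lattice $\NExt(\Lin)$ consists of the \emph{logics} in $\La$, that is, the supersets of $\Lin$ closed under modus ponens, substitution and the rule $\phi/\tA\phi$. The least logic containing $\Sigma$ is denoted by $\Lin\oplus\Sigma$. For a logic $L$, let $\Fr(L)$ be the class of frames validating $L$, and let
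\[
\dg(L)=|\{L'\in\NExt(\Lin):\Fr(L')=\Fr(L)\}|.
\]
A \emph{$\Sigma$-model} is a model in which all substitution instances of members of $\Sigma$ are true everywhere. The same notions are defined for $\La^+$, with $\Lin^+$ in place of $\Lin$.
\end{definition}

\begin{lemma}\label{lem:models}
$\phi\notin\Lin\oplus\Sigma$ if and only if $\phi$ is false at some point of some $\Sigma$-model. The same holds for $\La^+$.
\end{lemma}
\begin{proof}
The logic $\Lin\oplus\Sigma$ consists of those $\phi$ for which $\tA\chi\to\phi\in\Lin$ for some finite conjunction $\chi$ of instances of members of $\Sigma$. Since all connectives have first-order truth conditions, the lemma follows by compactness.
\end{proof}

\begin{definition}
A \emph{word} over a finite alphabet $\Lambda$ is a frame whose points, also called \emph{positions}, are labelled by letters of $\Lambda$. We write $u(x)$ for the letter at $x$, and $u_{<x}$, $u_{>x}$ for the possibly empty parts of $u$ on the two sides of $x$. Ordered sums are written $u+v$ and $\sum_i u_i$. The sums of copies of $u$ indexed by $\omega$, its converse $\omega^*$ and $\mathbb{Z}$ are $u^\omega$, $u^{\omega^*}$ and $u^{\mathbb{Z}}$. The \emph{shuffle} $\sh(u_1,\dots,u_n)$ is the sum indexed by $\mathbb{Q}$ of copies of $u_1,\dots,u_n$, each occurring densely. A word is \emph{regular} if it is built from single letters by $+$, $(\cdot)^\omega$, $(\cdot)^{\omega^*}$ and shuffles.
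\end{definition}

By back-and-forth, a shuffle is unique up to isomorphism, and its automorphisms act transitively on the copies of each argument. We identify a model for a finite set $V$ of variables with a word over $\mathcal{P}(V)$, all other variables being false. Words are first-order structures with $<$ and a unary predicate for each letter. \emph{Definable} means first-order definable without parameters. We write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier rank at most $k$, and $[u]_k$ for the class of $u$. The following facts are classical \cite{LL,Rabin,Shelah}; see also \cite{Rosenstein,BG}.

\begin{fact}\label{fact:fo}
Fix a finite alphabet and $k\in\omega$.
\begin{enumerate}[(1)]
\item There are finitely many $\equiv_k$-classes, each defined by a sentence. The class $[\sum_iu_i]_k$ is effectively determined by the $\equiv_k$-class of the word $i\mapsto[u_i]_k$.
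\item Whether a formula of rank $k$ holds in $u+v+w$ at a given position of $v$ depends on $u,w$ only through $[u]_k,[w]_k$. The trace on $v$ of a definable subset of $u+v+w$ is definable in $v$.
\item Two words are $\equiv_{k+1}$-equivalent if and only if they realize the same triples $([u_{<x}]_k,u(x),[u_{>x}]_k)$.
\item With the empty word allowed, the $\equiv_k$-classes form a finite monoid under $+$. It is aperiodic: $u^n\equiv_ku^{n+1}$ for all large $n$.
\item Every word is $\equiv_k$-equivalent to a regular word. The first-order theory of all words is decidable, uniformly in the alphabet.
\end{enumerate}
\end{fact}

\begin{theorem}[Stavi; see \cite{GHR,Rab18}]\label{thm:stavi}
Every first-order formula with one free variable, in the language with $<$ and unary predicates, is equivalent over all frames to a formula of $\La^+$.
\end{theorem}

\section{Kripke-incompleteness in $\NExt(\Lin)$ and $\NExt(\Lin^+)$}\label{sec:degree}

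The arguments of this section apply to both languages. For a word $w$, let $\Log(w)$ be the set of formulas true everywhere in $w$ under all definable valuations. This is a logic.

\begin{lemma}\label{lem:criterion}
Let $\phi\in L$. Suppose that there are words $w_n$ and formulas $\delta,\delta_n$, with $n$ ranging over an infinite set of integers, such that for all $n,n'$:
\begin{enumerate}[(1)]
\item $\phi\notin\Log(w_n)$;
\item $\delta\in\Log(w_n)$, but $\delta$ is valid in no frame;
\item $\delta_n\in\Log(w_{n'})$ if and only if $n\neq n'$.
\end{enumerate}
Then $\dg(L)=2^{\aleph_0}$.
\end{lemma}
\begin{proof}
For each set $I$ of indices, put $L_I=L\cap\bigcap_{n\in I}\Log(w_n)$. Let $\psi\sqcup\chi$ be $\tA\psi\vee\tA\chi$ after renaming variables apart. It is valid in a frame, or belongs to $\Log(w)$, exactly when one of $\psi,\chi$ does. For all $\psi\in L$ we have $\psi\sqcup\delta\in L_I$, so $\Fr(L_I)=\Fr(L)$. Moreover, $\phi\sqcup\delta_n\in L_I$ if and only if $n\notin I$. Thus the logics $L_I$ are pairwise distinct.
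\end{proof}

\begin{lemma}\label{lem:discrete}
Suppose that $\phi\in L$ is refuted in models with arbitrarily long finite intervals. Then $\dg(L)=2^{\aleph_0}$.
\end{lemma}
\begin{proof}
By compactness, $\phi$ is refuted in a word with an interval of type $\omega$. By Ramsey's theorem and Fact~\ref{fact:fo}(1), it is refuted in a word $w$ with an interval $u^\omega$, where $u$ is finite. An \emph{$n$-counter} is a map $c$ from a frame to $\mathbb{Z}/n\mathbb{Z}$ such that $c(y)=c(x)+1$ whenever $y$ is the immediate successor of $x$. Every frame has one. Using $\tU(p,\bot)$ to refer to the successor, write a formula $\delta_n$ saying that $p_0,\dots,p_{n-1}$ do not code an $n$-counter.

For each prime $n>|u|$, let $w_n$ be an expansion of $w$ by an $n$-counter. By Fact~\ref{fact:fo}(2) and (4), every definable subset of $w_n$ is eventually periodic on the interval $u^\omega$, with period $n|u|$. Hence $w_n$ has no definable $n'$-counter for any other prime $n'>|u|$. Reserve one of the formulas as $\delta$, and apply Lemma~\ref{lem:criterion} to the remaining primes.
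\end{proof}

When long finite intervals are unavailable, we use another invariant. An \emph{$N$-mix} is a tuple of disjoint sets $Q_1,\dots,Q_N$ whose union $Q$ has at least two points, such that each $Q_i$ has a point strictly between any two points of $Q$. This is expressed by a formula $\mu_N(q_1,\dots,q_N)$ of $\La$. Its last clause is $\bigwedge_i\tA(q\to\neg\tU(q,\neg q_i))$, where $q=\bigvee_iq_i$.

\begin{lemma}\label{lem:mix}
A regular word built using only shuffles with fewer than $N$ arguments has no definable $N$-mix.
\end{lemma}
\begin{proof}
By induction on the construction. If a summand contains two points of $Q$, then it has a definable $N$-mix by Fact~\ref{fact:fo}(2), which is excluded. Otherwise the dense order $Q$ embeds into the index order, so the last operation is a shuffle. Since $Q_1,\dots,Q_N$ are invariant under automorphisms, the copies of each argument meet at most one $Q_i$. This requires at least $N$ arguments.
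\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $\phi\in L$ is refuted in an infinite model, and that no model refuting $\phi$ has a finite interval with more than $\ell$ points. Then $\dg(L)=2^{\aleph_0}$.
\end{lemma}
\begin{proof}
Take a countably infinite word refuting $\phi$. Its maximal finite intervals are densely ordered and have finitely many isomorphism types. An open interval of them realizing a minimal set of types is a shuffle $z=\sh(z_1,\dots,z_s)$ of finite words. By Fact~\ref{fact:fo}(5), $\phi$ is refuted in a word $w'+z+w''$ with $w',w''$ regular or empty. Let $N$ exceed $s$ and the numbers of arguments of the shuffles used in $w',w''$.

Let $t_0$ be the shuffle of the $sN$ words obtained from some $z_j$ by making one of $N$ new variables true at its first point. Put $y=z_1+z$ and
\[
t_{n+1}=(t_n+y)^{\mathbb{Z}},\qquad w_n=w'+z+t_n+z+w''\quad(n\geq1).
\]
Forgetting the new variables turns $z+t_n+z$ into a copy of $z$. So $w_n$ refutes $\phi$. The new variables define an $N$-mix in $w_n$ contained in the set defined by $d=\neg\tS(\top,\bot)$.

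Consider any definable $N$-mix in $w_n$ whose union $Q$ is contained in this set. By Lemma~\ref{lem:mix}, $Q$ has at most one point in each of $w'+z$, $z+w''$ and the displayed copies of $y$. These summands and the copies of $t_0$ form a scattered order, so $Q$ meets a copy of $t_0$. By invariance under automorphisms, $Q$ then meets every infinite interval of every copy of $t_0$. Let $\mathsf{K}\psi=\tP\top\wedge\neg\tS(\top,\neg\psi)$, which says that $\psi$ accumulates on the left, and put
\[
\xi_0=d\wedge\mathsf{K}q\wedge\tU(d,\neg q),\qquad\xi_{j+1}=\xi_j\wedge\mathsf{K}\xi_j.
\]
Then $\xi_0$ is true exactly at the first points of the copies of $y$. Give level $i$ to the copies of $y$ introduced in forming $t_{i+1}$. Exactly the levels below $i$ accumulate on the left of a copy of level $i$. Hence $\xi_j$ selects the copies of level at least $j$, and it is true somewhere if and only if $j<n$. So condition (3) of Lemma~\ref{lem:criterion} holds for
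\[
\delta_n=\neg\bigl(\mu_N\wedge\tA(q\to d)\wedge\tE\xi_{n-1}\wedge\neg\tE\xi_n\bigr).
\]
Let $\delta$ be the conjunction of $\neg\mu_{sN+1}$ with a variable-free formula saying that there are more than $\ell$ points and no $\ell+1$ consecutive points. By Lemma~\ref{lem:mix}, $\delta\in\Log(w_n)$. A frame satisfying the variable-free part contains a copy of $\mathbb{Q}$, and hence an $(sN+1)$-mix. So $\delta$ is valid in no frame.
\end{proof}

We can now determine all degrees.

\begin{theorem}\label{thm:dichotomy}
Let $L\in\NExt(\Lin)$ or $L\in\NExt(\Lin^+)$. If every infinite frame validates $L$, then $\dg(L)=1$. Otherwise $\dg(L)=2^{\aleph_0}$.
\end{theorem}
\begin{proof}
The second statement follows from Lemmas~\ref{lem:discrete} and \ref{lem:dense}. For the first, let $\Fr(L')=\Fr(L)$ and $\phi\notin L'$. Then $\phi$ is refuted in an $L'$-model. If its frame is infinite, it validates $L'$ by assumption. If it is finite, it validates $L'$ because all its subsets are defined by variable-free formulas. Hence every such $L'$, including $L$, is the logic of $\Fr(L)$.
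\end{proof}

\begin{remark}
In the lattices studied in \cite{Blok,Chen}, consistent splitting logics have degree $1$. This fails here. Let $\nu$ be the variable-free formula saying that the frame is dense without endpoints, and let $\eta$ be the one-letter word on $\mathbb{Q}$. By Lemma~\ref{lem:models}, every logic either contains $\neg\nu$ or is contained in $\Log(\eta)$, and not both. Thus $\Lin\oplus\neg\nu$ is a splitting of degree $2^{\aleph_0}$.
\end{remark}

\section{Decidability in $\NExt(\Lin^+)$}\label{sec:stavi}

Fix $\alpha,\beta\in\La^+$ with variables in a finite set $V$. Choose $m\geq1$ such that $\tA\alpha$ and $\tA\beta$ are expressed by first-order sentences of rank at most $m$. Our aim is to find a finite certificate for $\beta\notin\Lin^+\oplus\alpha$ whenever this holds.

\subsection{Values and profiles}

Let $\mathbb{S}$ be the finite set of $\equiv_m$-classes of words over $\mathcal{P}(V)$. The \emph{product} of a word over $\mathbb{S}$ is the class of the sum of representatives of its letters. By Fact~\ref{fact:fo}(1), products are well defined and associative, and having a given product is expressed by a sentence.

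\begin{definition}
A \emph{value} is a pair $(s,X)$ with $s\in\mathbb{S}$ and $\ve\neq X\sub\mathbb{S}$. We put $(s,X)\leq(s',X')$ if $s=s'$ and $X\sub X'$. In the rest of this section, every alphabet comes with a value $\val(a)=(s_a,X_a)$ for each letter $a$. A \emph{choice} on a word $u$ is a map $f$ from its positions to $\mathbb{S}$ with $f(x)\in X_{u(x)}$. We put $\val(u)=(s,X)$, where $s$ is the product of $x\mapsto s_{u(x)}$ and $X$ is the set of products of the definable choices on $u$.
\end{definition}

Give each $a\in\mathcal{P}(V)$ the value $([a]_m,\{[b]_m:b\in\mathcal{P}(V)\})$. Choices on words over this alphabet are just valuations of $V$. Call $(s,X)$ \emph{separating} if $\beta$ fails somewhere in the words of class $s$, and $\alpha$ is true everywhere in the words of each class in $X$. Lemma~\ref{lem:models} and Theorem~\ref{thm:stavi} give the following.

\begin{lemma}\label{lem:reduction}
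$\beta\notin\Lin^+\oplus\alpha$ if and only if $\val(u)\leq Y$ for some word $u$ over $\mathcal{P}(V)$ and some separating value $Y$.
\end{lemma}

We shall also have to keep track of how the letters of a word meet each other.

\begin{definition}
Let $u$ be a word and $x$ a position of ${\vdash}+u+{\dashv}$, where $\vdash$ and $\dashv$ are new letters. If $x$ has an immediate successor with letter $b$, let $R(x)=\{(\mathrm{next},b)\}$. Otherwise let $R(x)$ be the set of all $(\mathrm{lim},b)$ such that $b$ accumulates on the right of $x$. Define $L(x)$ symmetrically. The \emph{local type} of $x$ is $(L(x),a,R(x))$, where $a$ is its letter. We say that $x$ \emph{dominates} each triple $(L,a,R)$ with $L\sub L(x)$ and $R\sub R(x)$.

The \emph{profile} $\prof(u)$ is the set of triples dominated by positions of ${\vdash}+u+{\dashv}$. A position of $u$ is \emph{inner} if it is neither first nor last in $u$. The set of triples dominated by inner positions is denoted by $\inn(u)$.
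\end{definition}

Only an inner position can dominate the local type of an inner position. Therefore:
\begin{equation}\label{eq:inner}
\text{if $\inn(v)\sub\prof(u)$ and $u$ is an interval of $u'$, then $\inn(v)\sub\prof(u')$.}
\end{equation}
If $\theta$ assigns a word to each letter, then $\theta(t)$ denotes $\sum_{i\in t}\theta(t(i))$.

\begin{lemma}\label{lem:sub}
Let $\theta$ assign words over $\Lambda$ to the letters of $\Lambda'$, and let $t,u'$ be words over $\Lambda'$.
\begin{enumerate}[(1)]
\item If $\val(\theta(b))\leq\val(b)$ for all $b\in\Lambda'$, then $\val(\theta(t))\leq\val(t)$.
\item Let $u=\sum_{i\in u'}u_i$. If $\prof(u')\sub\prof(t)$ and $\prof(u_i)\sub\prof(\theta(u'(i)))$ for all $i$, then $\prof(u)\sub\prof(\theta(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the first components agree by associativity. Let $f$ be a choice on $\theta(t)$ defined with rank $k$. By Fact~\ref{fact:fo}(2), its restriction to the $i$-th summand is definable there, so the product $g(i)$ of this restriction lies in $X_{t(i)}$. Moreover, $g(i)$ depends only on $t(i)$, $[t_{<i}]_k$ and $[t_{>i}]_k$. Thus $g$ is a definable choice on $t$, with the same product as $f$.

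For (2), let $x\in u_i$. Choose $x'\in\theta(u'(i))$ dominating the local type of $x$ in $u_i$, and $i'\in t$ dominating that of $i$ in $u'$. We check that $R(x)$, computed in $u$, is contained in $R(x')$, computed in the summand $i'$ of $\theta(t)$. If $x$ is not last in $u_i$, neither set is changed by the surrounding summands. Otherwise $x'$ is last in its summand too, and there are three cases.
\begin{itemize}
\item If $i$ is last, then so is $i'$.
\item If $i$ has an immediate successor $j$, then $i'$ has one with the same letter. We compare the local types of $\vdash$ for $u_j$ and $\theta(u'(j))$.
\item Otherwise, each letter accumulating on the right of $x$ occurs in $\theta(b)$ for some $b$ accumulating on the right of $i$, and hence of $i'$.
\end{itemize}
The left sides and the two added endpoints are treated in the same way.
\end{proof}

\subsection{A calculus of values}

\begin{definition}
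A word is \emph{basic} if it is of one of the following kinds:
\begin{enumerate}[(i)]
\item it is finite;
\item it uses one letter and is \emph{discrete}, that is, each position has an immediate successor unless it is last and an immediate predecessor unless it is first;
\item it is elementarily equivalent to a shuffle of single letters.
\end{enumerate}
A word is \emph{marked by $M\sub\Lambda$} if, between any two positions with letters outside $M$, there is a position with a letter in $M$.

Two positions of $v$ are \emph{alike} if each has at least four positions on either side, they have the same local type, their immediate predecessors (if any) have the same local type, and so do their immediate successors. A choice is \emph{local} if it agrees on positions that are alike. The value $\loc(v)$ is defined like $\val(v)$, using only local choices.
\end{definition}

Local choices are definable with bounded quantifier rank. In particular, $\loc(v)\leq\val(v)$.

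\begin{definition}
A \emph{judgment} is a triple $(\Lambda,P,Y)$ of an alphabet, a set of triples as in a profile over $\Lambda$, and a value. It is \emph{true} if some word $u$ over $\Lambda$ satisfies $P\sub\prof(u)$ and $\val(u)\leq Y$. The \emph{derivable} judgments are generated by the following rules.
\begin{description}
\item[(Basic)] Infer $(\Lambda,\prof(u),\val(u))$ for every basic word $u$ over $\Lambda$.
\item[(Weak)] From $(\Lambda,P,Y)$ infer $(\Lambda,P',Y')$ if $P'\sub P$ and $Y\leq Y'$.
\item[(Sum)] From $(\Lambda',P',Y)$ and $(\Lambda,P_b,\val(b))$ for all $b\in\Lambda'$, infer $(\Lambda,P,Y)$, provided that $P\sub\prof(\theta(t))$ whenever $P'\sub\prof(t)$ and $P_b\sub\prof(\theta(b))$ for all $b$.
\item[(Limit)] Let $v$ be a word over $\Lambda$ with at least eight positions, marked by $M$. From $(\Lambda,\inn(v),\val(e))$ for all $e\in M$, infer $(\Lambda,\prof(v),\loc(v))$.
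\end{description}
\end{definition}

\begin{lemma}\label{lem:re}
The derivable judgments are recursively enumerable, uniformly in $V$ and $m$.
\end{lemma}
\begin{proof}
Values and profiles depend only on first-order theories. On a finite word all choices are definable. On a shuffle of letters, the definable choices are those depending only on the letter. An infinite discrete order is elementarily equivalent to $\omega$, $\omega^*$, $\mathbb{Z}$ or $\omega+\omega^*$. On a one-letter word of one of these types, a choice is definable exactly when it is constant outside a finite set of positions at finite distance from an endpoint. Since the set of finite products of elements of $X_a$ is computable, so is the value in each case. Thus the instances of (Basic) can be enumerated.

The proviso of (Sum) and the data in (Limit) depend only on the $\equiv_k$-classes of the words involved, for a computable $k$. So the instances of these rules can be enumerated by Fact~\ref{fact:fo}(1) and (5).
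\end{proof}

The premises of (Limit) say that each letter in $M$ can be replaced, without increasing its value, by a word containing all the inner patterns of $v$. We show that iterating this replacement makes alike positions indistinguishable.

We use the following standard properties of Green's relations in a finite aperiodic monoid \cite{Pin}. If $a\mathrel{\mathcal{J}}ab$ then $a\mathrel{\mathcal{R}}ab$, and if $a\mathrel{\mathcal{J}}ba$ then $a\mathrel{\mathcal{L}}ba$. Elements that are both $\mathcal{R}$- and $\mathcal{L}$-equivalent are equal. Any two $\mathcal{J}$-equivalent idempotents have the form $ab$ and $ba$.

\begin{lemma}\label{lem:sound}
Every derivable judgment is true.
\end{lemma}
\begin{proof}
The rules (Basic) and (Weak) are clearly sound, and (Sum) is sound by Lemma~\ref{lem:sub}(1). Consider an instance of (Limit) with true premises.

Call a letter of $M$ a \emph{marker} if it occurs at an inner position of $v$. For each marker $e$, choose a word $\sigma(e)$ witnessing its premise, and let $\sigma(a)=a$ for the other letters. By the L\"owenheim--Skolem theorem, we may assume that $v$ and all $\sigma(e)$ are countable. Fix $k\geq1$. The tuple of classes $[\sigma^n(a)]_k$ determines the tuple for $n+1$, so the sequence of tuples is eventually periodic. Hence some positive power $\tau$ of $\sigma$ satisfies
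\[
\tau^2(a)\equiv_k\tau(a)\quad\text{for all }a\in\Lambda.
\]
By Lemma~\ref{lem:sub}(1), $\val(\tau(a))\leq\val(a)$. By \eqref{eq:inner}, $\inn(v)\sub\prof(\tau(e))$ for every marker $e$. In particular, $\tau(e)$ contains every marker. It also has at least two positions carrying markers. To see this, take a marker position $x$ of $v$ with at least three positions on either side. If $x$ has an immediate successor which is not a marker, the local type of that successor forces two marker positions. Otherwise the local type of $x$ does.

Let $j\leq k$. We apply Green's relations to words through their $\equiv_j$-classes. For markers $e,e'$, the word $\tau(e')$ is an interval of $\tau^2(e)\equiv_k\tau(e)$. So all $\tau(e)$ lie in one $\mathcal{J}$-class $J_j$. An interval of a word in $J_j$ is again in $J_j$ if it has a subinterval in $J_j$. Call $z$ \emph{$j$-stable} if $\tau(z)$ is in $J_j$. Then every interval of $\tau^n(e)$ containing a marker is $j$-stable. If $z$ is $j$-stable and a marker occurs before the position $i$, let $\ell(i)$ be the $\mathcal{L}$-class of $\tau(z_{<i})$.

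\medskip\noindent\textbf{Claim 1.} Let $i,i'$ be such positions of countable $j$-stable words. Then $\ell(i)=\ell(i')$ in each of the following cases:
\begin{enumerate}[(a)]
\item they are immediately preceded by the same marker;
\item markers accumulate on the left of both;
\item they have immediate predecessors with the same letter, and these satisfy (a) or (b).
\end{enumerate}

\noindent\textbf{Proof of Claim 1.} In case (a), both classes are that of $\tau(e)$, where $e$ is the marker. In case (b), cut $z_{<i}$ along a cofinal $\omega$-sequence of marker positions. By Ramsey's theorem, $\tau(z_{<i})\equiv_jp+g^\omega$, where $g$ represents an idempotent of $J_j$. So $\ell(i)$ is the class of $g^\omega$. Similarly, $\ell(i')$ is the class of $h^\omega$ for an idempotent $h$ of $J_j$. Write $g\equiv_ja+b$ and $h\equiv_jb+a$. Then $g^\omega\equiv_ja+h^\omega$ and $h^\omega\equiv_jb+g^\omega$, as required. Case (c) follows because $\mathcal{L}$ is a right congruence.

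\medskip
The mirror image of Claim~1 holds as well. For the next two claims let $j<k$. A position $x$ of a word $W$ in $J_j$ is \emph{central} if both $W_{<x}$ and $W_{>x}$ are in $J_j$. Its \emph{germ} consists of the $\mathcal{L}$-class of $W_{<x}$, the letter $W(x)$ and the $\mathcal{R}$-class of $W_{>x}$. A central position stays central, with the same germ, if $W$ is extended on either side to a word in $J_j$. By Fact~\ref{fact:fo}(3), it follows that all words $\tau^n(e)$, for $n\geq1$ and $e$ a marker, have the same set $\mathcal{G}$ of germs. Every position of $\tau^2(e)$ has a whole summand $\tau(e')$, with $e'$ a marker, on one side. Hence:
\begin{equation}\label{eq:side}
\text{for every $x\in\tau(e)$, at least one of $\tau(e)_{<x}$ and $\tau(e)_{>x}$ is in $J_j$.}
\end{equation}
A \emph{segment} is an interval of inner positions of $v$ which begins and ends with a marker.

\medskip\noindent\textbf{Claim 2.} If $z$ is a $j$-stable segment, then all germs of $\tau(z)$ belong to $\mathcal{G}$.

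\noindent\textbf{Proof of Claim 2.} Let $x$ be central and lie in the summand $i$. Fix a marker $e$. If $z(i)$ is not a marker, then on each side of $i$ there is an adjacent marker or an accumulation of markers. Take $i'\in\tau(e)$ dominating the local type of $i$ in $v$. By Claim~1 and its mirror image, the corresponding position of $\tau^2(e)$ is central and has the germ of $x$.

Suppose that $z(i)$ is a marker. By \eqref{eq:side} and symmetry, we may assume that the part of the summand after $x$ is in $J_j$. This part determines the $\mathcal{R}$-class in the germ. If $i$ is first in $z$, then $x$ is already central in its summand, and we are done. Otherwise there is $i'\in\tau(e)$ with letter $z(i)$ and $\ell(i')=\ell(i)$. Indeed, if $i$ has an immediate predecessor which is not a marker, take a position dominating the local type of that predecessor, and let $i'$ be its successor. In the remaining cases, let $i'$ dominate the local type of $i$. In either case Claim~1 applies. The copy of $x$ in the summand $i'$ of $\tau^2(e)$ now has the germ of $x$.

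\medskip\noindent\textbf{Claim 3.} Every $j$-stable segment is $(j+1)$-stable.

\noindent\textbf{Proof of Claim 3.} We may assume that the segment $z$ has at least two positions. Let its first and last letters be $e$ and $e'$. Since $\tau(e)$ has two marker positions, $\tau^2(e)$ has an interval $z'$ with at least two positions which begins with $e$ and ends with $e'$. It is $(j+1)$-stable, so it suffices to show $\tau(z)\equiv_{j+1}\tau(z')$. Both words are in $J_j$, begin with $\tau(e)$ and end with a disjoint copy of $\tau(e')$. By Claim~2, both have exactly the germs in $\mathcal{G}$. We apply Fact~\ref{fact:fo}(3).

At a central position of either word, the left part is $\mathcal{R}$-equivalent to $\tau(e)$ and the right part is $\mathcal{L}$-equivalent to $\tau(e')$. So the germ determines the $\equiv_j$-classes of both parts. Now let $x$ be a position whose left part is not in $J_j$; the other case is symmetric. Then $x$ lies in the initial $\tau(e)$, and we match it with its copy in the other word. The left parts are equal. By \eqref{eq:side}, the right parts begin with a common word in $J_j$. They also both end with $\tau(e')$, so they are $\equiv_j$-equivalent. This proves the claim.

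\medskip
Every segment is trivially $0$-stable, so by Claim~3 every segment is $k$-stable. Let $T_k$ be obtained from $v$ by applying $\tau$ at all positions having at least two positions on either side. Then $\prof(v)\sub\prof(T_k)$. For the inner triples this follows from \eqref{eq:inner}. For the others, it holds because the first two and last two positions, where they exist, are unchanged, and $\tau(a)$ contains $a$. The first components of $\val(T_k)$ and $\loc(v)$ agree.

Let $x,y$ be alike in $v$. There are marker positions $h<x,y$ and $h'>x,y$ at which $\tau$ was applied. Use Claim~1 with $j=k$ in the segment $[h,h']$. It shows that $\tau([h,x))$ and $\tau([h,y))$ are $\mathcal{L}$-equivalent. Both are also $\mathcal{R}$-equivalent to $\tau(v(h))$, so they are $\equiv_k$-equivalent. Therefore the parts of $T_k$ before the summands $x$ and $y$ are $\equiv_k$-equivalent. Symmetrically, so are the parts after them. By Fact~\ref{fact:fo}(2), a choice on $T_k$ defined with rank $k$ has the same restriction to both summands. Taking products in each summand thus turns it into a local choice on $v$ with the same product.

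Finally, the conditions $\prof(v)\sub\prof(u)$ and $\val(u)\leq\loc(v)$ on a word $u$ form a first-order theory, with one sentence for each possible definition of a choice. Every finite part of this theory holds in $T_k$ for large $k$. By compactness, the conclusion of (Limit) is true.
\end{proof}

\subsection{Completeness of the calculus}

Call a word $u$ over $\Lambda$ \emph{good} if $(\Lambda,\prof(u),\val(u))$ is derivable, and \emph{bad} otherwise. We show that there are no bad words.

\begin{definition}
A word $u'$ over $\Lambda'$ is a \emph{condensation} of a word $u=\sum_{i\in u'}u_i$ over $\Lambda$, with \emph{blocks} $u_i$, if $\val(u')\leq\val(u)$ and there are derivable judgments $(\Lambda,P_b,\val(b))$, for $b\in\Lambda'$, such that $\prof(u_i)\sub P_{u'(i)}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:cond}
\begin{enumerate}[(1)]
\item Every condensation of a bad word is bad.
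\item A condensation of a condensation of $u$ is a condensation of $u$, with the composite blocks.
\item Suppose that a definable equivalence relation partitions $u$ into intervals, all belonging to one elementary class of good words. Then $u$ has a condensation with these blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if $u'$ is good, then (Sum) and (Weak) show that $u$ is good. The proviso of (Sum) holds by Lemma~\ref{lem:sub}(2). For (2), associate with each letter of the last word the union of the profiles of the composite blocks that it labels. The required judgment follows by (Sum), again by Lemma~\ref{lem:sub}(2).

For (3), let $y$ be a word in the class, with $\val(y)=(s,X)$. For each $r\in X$, fix a definition of a choice on $y$ with product $r$. There is a sentence $\chi_y$ saying that the profile is $\prof(y)$, that the first component of the value is $s$, and that these definitions give choices with the same products as on $y$. By compactness, finitely many sentences $\chi_{y_1},\dots,\chi_{y_n}$ cover the class. Label each block by the least $b$ such that it satisfies $\chi_{y_b}$. Put $\val(b)=\val(y_b)$ and $P_b=\prof(y_b)$. The resulting word $u'$ is interpretable in $u$ without parameters. Using the fixed definitions inside the blocks, we can therefore lift each definable choice on $u'$ to a definable choice on $u$ with the same product. Hence $\val(u')\leq\val(u)$.
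\end{proof}

\begin{lemma}\label{lem:group}
Every word has a condensation in which there is a non-singleton block between any two singleton blocks.
\end{lemma}
\begin{proof}
We form blocks in three definable stages. First, identify $x$ and $y$ if the closed interval between them is discrete and uses one letter. The non-singleton classes become blocks. Call the positions not yet in a block \emph{free}. Adjacent free positions now have different letters.

Second, go through the ordered pairs $(a,b)$ of distinct letters in a fixed order. For each of them, turn all pairs of adjacent free positions spelling $ab$ into blocks. These pairs are disjoint since $a\neq b$. After this stage, no two free positions are adjacent.

Third, consider the nonempty intervals $(x,y)$ of free positions which are basic of kind (iii). Two overlapping intervals of this kind have the same letters, and their union is of the same kind. Identify two positions if they lie in a common such interval, and take the resulting classes as blocks. The remaining positions become singleton blocks.

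If only singleton blocks lay between singleton blocks $x<y$, then $(x,y)$ would be nonempty and dense. An open subinterval with a minimal set of letters would have been grouped in the third stage, a contradiction. All blocks lie in the elementary class of words which have at most two positions or are basic of kind (ii) or (iii). So Lemma~\ref{lem:cond}(3) applies.
\end{proof}

The next lemma packs all the inner patterns of a suitable bad word into single letters.

\begin{lemma}\label{lem:step}
Suppose that some word over $\Lambda$ marked by $M$ is bad. Then there are a bad word $v$ over $\Lambda$ marked by $M$, and a condensation $v'$ of $v$ marked by a set $M'$, such that $(\Lambda,\inn(v),\val(e))$ is derivable for all $e\in M'$.
\end{lemma}
\begin{proof}
The \emph{content} of an interval of inner positions of a word $y$ is the set of their local types in $y$. Let $\mathcal{D}(y)$ be the family of all such contents. If $y'$ is an interval of $y$, then $\mathcal{D}(y')\sub\mathcal{D}(y)$. Among the bad words over $\Lambda$ marked by $M$, choose $v$ with $\mathcal{D}(v)$ minimal. The words $y$ marked by $M$ with $\mathcal{D}(y)\subsetneq\mathcal{D}(v)$ then form an elementary class $\mathcal{K}$ of good words. The word $v$ is infinite by (Basic). Let $\Gamma$ be the content of the interval of all its inner positions.

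If $\mathcal{D}(v)=\{\Gamma\}$, partition $v$ into singletons. Otherwise choose $D$ maximal in $\mathcal{D}(v)\setminus\{\Gamma\}$. A \emph{$D$-block} is a component of the set of inner positions with local type in $D$ whose content is all of $D$. Partition $v$ into the $D$-blocks, the components of the set of remaining inner positions, and its endpoints, if any. This partition is definable. All blocks $y$ are in $\mathcal{K}$: we have $\Gamma\notin\mathcal{D}(y)$ for a $D$-block and $D\notin\mathcal{D}(y)$ for any other block.

In both cases, an interval of inner positions containing two blocks has content $\Gamma$. In the second case this is because it properly contains a $D$-block, so its content properly contains $D$. Consequently, every interval $y$ of $v$ containing four blocks satisfies $\inn(v)\sub\prof(y)$.

Condense $v$ along this partition by Lemma~\ref{lem:cond}(3), and then apply Lemma~\ref{lem:group} three times. The result $v'$ is a condensation of $v$. An interval containing two blocks of one round of grouping contains a non-singleton block of that round. By induction, a non-singleton block of round $r$ therefore contains at least $r+1$ blocks of the original partition. Let $M'$ consist of the letters of $v'$ which label some non-singleton block of the third round. Then $v'$ is marked by $M'$, and $\inn(v)\sub P_e$ for each $e\in M'$. It remains to apply (Weak).
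\end{proof}

\begin{theorem}\label{thm:complete}
A judgment is true if and only if it is derivable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound} and (Weak), it suffices to show that all words are good. Suppose that there is a bad word over $\Lambda_0$. It is marked by $M_0=\Lambda_0$. Apply Lemma~\ref{lem:step} repeatedly, which is possible by Lemma~\ref{lem:cond}(1). We obtain bad words $v_n$ over $\Lambda_n$, marked by $M_n$, such that the following judgments are derivable:
\[
(\Lambda_n,\ve,\val(b))\text{ for }b\in\Lambda_{n+1},\qquad(\Lambda_n,\inn(v_n),\val(e))\text{ for }e\in M_{n+1}.
\]
Since $v_{n+1}$ is infinite, every word whose profile contains $\inn(v_{n+1})$ contains a letter of $M_{n+1}$. So by (Sum) and \eqref{eq:inner}, derivability of $(\Lambda_{n+1},\inn(v_{n+1}),Y)$ implies derivability of $(\Lambda_n,\inn(v_n),Y)$. By induction, $(\Lambda_n,\inn(v_n),\val(e))$ is derivable for all $n'>n$ and $e\in M_{n'}$.

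The alphabets may grow, but there are only finitely many values. Hence there are $n<n'$ with $\{\val(e):e\in M_n\}=\{\val(e):e\in M_{n'}\}$. All premises of (Limit) for $v_n$ are then derivable. Since $\loc(v_n)\leq\val(v_n)$, the word $v_n$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{thm:plus}
It is decidable, given $\alpha,\beta\in\La^+$, whether $\beta\in\Lin^+\oplus\alpha$.
\end{theorem}
\begin{proof}
Since $\Lin^+$ is decidable by Fact~\ref{fact:fo}(5), the positive instances are recursively enumerable. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:complete}, an instance is negative exactly when $(\mathcal{P}(V),\ve,Y)$ is derivable for some separating $Y$. So the negative instances are recursively enumerable by Lemma~\ref{lem:re}.
\end{proof}

\section{Decidability in $\NExt(\Lin)$}\label{sec:us}

An axiom in $\La$ has more instances in $\La^+$ than in $\La$, so Theorem~\ref{thm:plus} does not immediately apply to $\NExt(\Lin)$. We show that the additional instances have no new consequences in $\La$. As is known from the analysis of isolated gaps in \cite{GHR}, what $\La$ cannot detect is whether one definable interval is immediately followed by another. We shall modify a model so that this becomes detectable, while preserving all instances of the axiom.

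Fix $\alpha\in\La$. In this section, models have finitely many variables, and $\alpha$-models are understood with respect to $\La$. Write $u\sim_du'$ if the same $\La$-formulas of temporal depth at most $d$ are true somewhere in $u$ and in $u'$. Write $u\sim u'$ if this holds for all $d$. Each $\sim_d$ has finitely many classes, and each class is described by an $\La$-formula. Naming an $\La$-definable set by a new variable preserves being an $\alpha$-model.

\subsection{Replacing intervals}

\begin{lemma}\label{lem:tsum}
Let $u=\sum_iu_i$. For each $\phi\in\La$ of depth at most $d$ there are formulas $\phi_i$ of depth at most $d$ such that $u,x\models\phi$ if and only if $u_i,x\models\phi_i$, for $x\in u_i$. They depend only on the $\sim_d$-classes of the summands. Hence replacing summands by $\sim_d$-equivalent ones preserves the $\sim_d$-class of the sum.
\end{lemma}
\begin{proof}
By induction; we treat $\tU(\phi,\psi)$. Call an index $j$ \emph{clear} if $\psi_j$ is true everywhere in $u_j$, and a \emph{target} if $\phi_j\wedge\tH\psi_j$ is true somewhere in $u_j$. Say that $i$ \emph{succeeds} if there is a target $j>i$ such that all indices strictly between them are clear. Take $\tU(\phi_i,\psi_i)\vee\tG\psi_i$ if $i$ succeeds, and $\tU(\phi_i,\psi_i)$ otherwise.
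\end{proof}

\begin{definition}
A \emph{colouring} of a model is a finite partition into $\La$-definable sets. Its \emph{cells} are the components of these sets. A model is \emph{flat} if it has at least two points and no $\La$-definable proper nonempty initial segment. It is \emph{split} if it is neither flat nor a singleton.
\end{definition}

Truth inside a cell of colour $c$ is $\La$-definable in the whole model: relativize $\tU(\phi,\psi)$ to $\tU(\phi\wedge c,\psi\wedge c)$, and likewise for $\tS$. A flat model has no endpoints, and each of its nonempty $\La$-definable sets is coinitial and cofinal. So, in the proof of Lemma~\ref{lem:tsum}, a flat target is clear. Also, if $u_i$ is flat and not clear, then $\tG\psi_i$ is false throughout $u_i$, and it does not matter whether $i$ succeeds.

\begin{lemma}\label{lem:replace}
Let $w$ be an $\alpha$-model with a colouring, and let $d\in\omega$. Let $\mathcal{C}$ be an elementary class containing all cells, and let $\mathcal{C}_0$ be a class such that every member of $\mathcal{C}$ is $\sim$-equivalent to a member of $\mathcal{C}_0$. Then the cells can be replaced by $\sim_d$-equivalent members of $\mathcal{C}_0$ so that the result is an $\alpha$-model. Finitely many pairwise $\sim$-inequivalent members of $\mathcal{C}_0$ suffice.
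\end{lemma}
\begin{proof}
We may assume that the members of $\mathcal{C}_0$ are pairwise inequivalent. Let $m$ be the depth of $\alpha$. For $y\in\mathcal{C}_0$, the $\La$-definable valuations of the variables of $\alpha$ on $y$ fall into finitely many $\sim_m$-classes. Fix a definition for each class. If $y$ is split, also fix a formula defining a proper nonempty initial segment. Choose $d_y\geq d$ so large that, for every $u\sim_{d_y}y$:
\begin{enumerate}[(i)]
\item the fixed definitions give the same $\sim_m$-classes on $u$ as on $y$;
\item if $y$ is a singleton, so is $u$; and if $y$ is split, the fixed formula defines a proper nonempty initial segment of $u$.
\end{enumerate}
By compactness, finitely many of these $\sim_{d_y}$-classes cover $\mathcal{C}$. Replace each cell by the first $y$ whose class contains it, and call the result $w'$. This assignment is $\La$-definable in $w$. We call a cell of $w$ flat or split if its replacement is. By (ii), each split cell consists of a nonempty \emph{head} followed by a nonempty \emph{tail}. The union $h$ of the heads and the union $t$ of the tails are $\La$-definable.

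\medskip\noindent\textbf{Claim.} For every $\phi$, formulas $\phi_i$ describing the truth of $\phi$ on the summands of $w'$ can be chosen from a finite set so that $i\mapsto\phi_i$ is $\La$-definable in $w$.

\noindent\textbf{Proof of the Claim.} We follow the induction in Lemma~\ref{lem:tsum}. In the step for $\tU(\phi,\psi)$, the union $C$ of the clear cells and the union $G$ of the targets are $\La$-definable by the induction hypothesis. Call a cell \emph{usable} if it is clear or not flat. All targets are usable, and it suffices to define success for usable cells.

For an $\La$-definable union $Y$ of usable cells, let $\nabla Y$ be the union of the usable cells $i$ for which there is a cell $j>i$ in $Y$, of a different colour, with only clear cells in between. A usable cell $i$ of colour $c$ lies in $\nabla Y$ if and only if some point of $i$ satisfies
\[
\tU\bigl(Y\wedge\neg c,\ C\vee(c\wedge t)\vee(\neg c\wedge h)\bigr).
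\]
For the forward direction, start in the tail of $i$ if $i$ is split, and end in the head of $j$ if $j$ is split. For the converse, no whole cell is contained in $(c\wedge t)\vee(\neg c\wedge h)$. Thus $\nabla Y$ is $\La$-definable. Between two cells of the same colour there is a cell of another colour. Hence a usable cell succeeds if and only if it lies in $\nabla(G\cup(C\cap\nabla G))$. This proves the claim.

\medskip
Now take an $\La$-definable valuation of the variables of $\alpha$ on $w'$. By the Claim, its restriction to each summand is $\La$-definable there, and the $\sim_m$-class of this restriction is an $\La$-definable function of the cell of $w$. By (i), some $\La$-definable valuation on $w$ has the same class on every cell. The two resulting models are $\sim_m$-equivalent by Lemma~\ref{lem:tsum}. So $\alpha$ is true everywhere in both.
\end{proof}

A word $t$ over two letters $a,b$ is \emph{alternating} if every interval with at least two positions contains both letters. Let $t[A,B]$ be the result of replacing the letters by the models $A$ and $B$. If $t$ is infinite, let $t^*=t_0+(ab)^{\mathbb{Z}}+t_1$, where $t_0$ consists of the positions of $t$ with finitely many positions on their left, and $t_1$ of those with finitely many on their right. Then $t^*$ is alternating too.

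\begin{lemma}\label{lem:alt}
If $A,B$ are flat and $t$ is infinite and alternating, then $t[A,B]\sim t^*[A,B]$.
\end{lemma}
\begin{proof}
The \emph{$n$-kind} of a position consists of its letter and the numbers of positions on its left and right, both truncated at $n$. The words $t$ and $t^*$ realize the same $n$-kinds. We show that, for $\phi$ of depth at most $n$, the formula $\phi_i$ can be chosen to depend only on the $n$-kind of $i$, in the same way for both words.

Consider $\tU(\phi,\psi)$ with $\phi,\psi$ of depth at most $n$. By flatness, it holds at a point of the summand $i$ if and only if
\[
(*)\quad\text{there is a target $j\geq i$ such that all of $[i,j]$ is clear.}
\]
Let the \emph{bulk} be the infinite interval of positions with at least $n$ positions on either side. Within it, being clear and being a target depend only on the letter. The two words agree outside the bulk, on whether the bulk has a first or last position, and on the letters of these positions.

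If $i$ is after the bulk or last in it, the part from $i$ onwards is finite and determined by the $(n+1)$-kind of $i$. For any other $i$ in the bulk, $(*)$ holds exactly when $i$ is a target or the following condition holds: both letters are clear in the bulk, and either one of them is a target there or $(*)$ holds at the first position after the bulk. If $i$ is before the bulk, the search for $j$ first runs through a common finite part. If it reaches the bulk, it succeeds exactly when the bulk has a first position which is a target, or the same condition holds. So in all cases $(*)$ depends only on the $(n+1)$-kind of $i$.
\end{proof}

\subsection{Eliminating the Stavi connectives}

The replacements will be iterated. The next definition isolates the information that must survive them.

\begin{definition}
Let $a,b$ be variables. An \emph{$(a,b)$-defect} is a cut such that, near the cut, every point satisfies exactly one of $a,b$, only one of them accumulates on one side, and both accumulate on the other side. A \emph{constraint} $(\Phi,\Delta)$ consists of a formula $\Phi\in\La$ and a finite set $\Delta$ of pairs of variables. A model satisfies it if $\Phi$ is true everywhere and there is no defect for a pair in $\Delta$.
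\end{definition}

Whether a cut is a defect depends only on the sets of letters accumulating on its two sides. For a cut between summands, these sets do not change when the summands are replaced by $\sim_1$-equivalent ones. Hence, for large $d$, replacing summands by $\sim_d$-equivalent models without $\Delta$-defects preserves the constraint $(\Phi,\Delta)$.

\begin{lemma}\label{lem:adj}
Let $p$ be a variable. Every constraint satisfied by an $\alpha$-model can be strengthened to a constraint, again satisfied by an $\alpha$-model, with the following property. There is a formula $\mathrm{adj}\in\La$ which, in every model of the new constraint, is true at a point of a component of $p$ if and only if this component is immediately followed by a component of $\neg p$.
\end{lemma}
\begin{proof}
Let $w$ be an $\alpha$-model satisfying $(\Phi,\Delta)$. The components of $p$ and of $\neg p$ will be called \emph{$p$-cells}.

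\emph{First replacement.} Apply Lemma~\ref{lem:replace} to the colouring by $p$ and $\neg p$, with $d$ large and $\mathcal{C}=\mathcal{C}_0$ the class of models without $\Delta$-defects. We get an $\alpha$-model $w_1$ of $(\Phi,\Delta)$ whose $p$-cells are copies of finitely many pairwise $\sim$-inequivalent words. The union of the copies of each word is $\La$-definable. Name it by a new variable, called a \emph{sort}. A sort is flat, singleton or split according to its word. Let a new variable $h$ name an $\La$-definable set which consists of a proper nonempty initial segment of each $p$-cell of split sort. For each unordered pair of distinct flat sorts $a,b$, add a variable
\[
z_{ab}\leftrightarrow(a\wedge\tU(b,a\vee b))\vee(b\wedge\tU(a,a\vee b)).
\]
It holds on the $p$-cells which lie in a component of $a\vee b$ and are not last in it. The sets $z_{ab}$ are pairwise disjoint. Indeed, if a point satisfied $\tU(b,a\vee b)$ and $\tU(c,a\vee c)$ for distinct $a,b,c$, the nearer witness would contradict the other formula.

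Let $\Psi\in\La$ express these definitions of the $z_{ab}$ together with the following facts: the sorts partition the model and determine $p$; the sorts and the $z_{ab}$ are constant on $p$-cells; the $p$-cells of singleton sort are singletons; and $h$ is a proper nonempty initial segment of each $p$-cell of split sort.

\emph{Second replacement.} Colour $w_1$ by the sets $z_{ab}$, and by the sorts outside them. A cell is now either one of finitely many $p$-cells, up to isomorphism, or has the form $t[A,B]$. Here $t$ is alternating and $A,B$ are the flat words of sorts $a,b$, with $z_{ab}$ true. Let $\mathcal{C}$ be the class of models without $\Delta$-defects which are elementarily equivalent to a word of one of these forms. It is elementary: for the second form one requires that $a,b$ partition the model and that their components satisfy the theories of $A,B$, respectively. Let $\mathcal{C}_0$ consist of the words of these forms in $\mathcal{C}$, with $t$ replaced by $t^*$ whenever $t$ is infinite. By Lemma~\ref{lem:alt}, the hypothesis of Lemma~\ref{lem:replace} holds.

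We check that passing from $t$ to $t^*$ creates no $\Delta$-defect. Such a defect would be at a cut between summands. By flatness, the letters accumulating on either side are those of $A$, those of $B$, or those of both. The side on which only one of the two variables accumulates must be bordered by a single summand, since otherwise that variable would hold everywhere. By symmetry, let this be a copy of $A$ on the left. If there is no adjacent summand on the right, the cut is at the end of a finite $t_0$, and $t[A,B]$ has the same defect. Otherwise both variables accumulate at the beginning of $B$, and the cut after any non-last copy of $A$ in $t[A,B]$ is a defect. Both cases are impossible.

Thus Lemma~\ref{lem:replace} gives an $\alpha$-model $w_2$ of $(\Phi\wedge\Psi,\Delta)$. Let $N$ exceed the lengths of all finite $t_0,t_1$ in the finitely many replacing words. Give each $p$-cell of $w_2$ a \emph{final colour}, recording its sort, the set $z_{ab}$ containing it, if any, and in that case the numbers of $p$-cells before and after it in its component of $z_{ab}$, truncated at $N$. These colours are $\La$-definable, by counting alternations. Name them by new variables. Let $\Delta'$ consist of the pairs of distinct final colours of flat sorts.

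The model $w_2$ has no $\Delta'$-defect. Suppose there is an $(a',b')$-defect, with only $a'$ accumulating on one side. On the other side, infinitely many $p$-cells of the two colours alternate. So both colours are contained in $z_{ab}$, where $a,b$ are their sorts, and the cut lies inside a component $t^*[A,B]$ of $z_{ab}$. It is bordered by a $p$-cell of colour $a'$ with no neighbour across the cut. This cell is the last of a finite $t_0$ or the first of a finite $t_1$. Its final colour therefore occurs on no other cell of the component, a contradiction.

\emph{Defining adjacency.} Let $\Psi'$ say that the final colours partition the model, refine the sorts and are constant on $p$-cells. Our new constraint is $(\Phi\wedge\Psi\wedge\Psi',\Delta\cup\Delta')$. For a final colour $a$, put
\[
(a^{\leftarrow},a^{\rightarrow})=
\begin{cases}
(a,a)&\text{if its sort is flat,}\\
(\bot,\bot)&\text{if its sort is singleton,}\\
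(a\wedge h,\ a\wedge\neg h)&\text{if its sort is split.}
\end{cases}
\]
We claim that, in any model of the constraint, a $p$-cell $i$ of colour $a$ is immediately followed by another $p$-cell if and only if some point of $i$ satisfies $\tU(b,a^\rightarrow\vee b^\leftarrow)$ for some final colour $b\neq a$. This yields the formula $\mathrm{adj}$.

The forward direction is immediate. Conversely, let $j$ be the $p$-cell of a witness. Each $p$-cell strictly between $i$ and $j$ has colour $a$ or $b$ and is of flat sort. If one of $a,b$ is not of flat sort, these cells all have the other colour. They would then be part of $i$ or $j$, so there are none. If both are of flat sort, then $b$ accumulates after $i$. As the cut after $i$ is not a defect, $a$ does not. So a cell of colour $b$ immediately follows $i$.
\end{proof}

\begin{theorem}\label{thm:conservative}
For every $L\in\NExt(\Lin)$, we have $(\Lin^+\oplus L)\cap\La=L$.
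\end{theorem}
\begin{proof}
Suppose that $\beta\in\La$ belongs to $\Lin^+\oplus L$ but not to $L$. There are $\alpha\in L$ and $\La^+$-instances $\alpha_1,\dots,\alpha_n$ of $\alpha$ such that $\bigwedge_i\tA\alpha_i\to\beta$ is valid. By Lemma~\ref{lem:models}, the constraint $(\tE\neg\beta,\ve)$ is satisfied by an $\alpha$-model. We go through the subformulas of the $\alpha_i$ in order of complexity. At each step we strengthen the constraint, keeping it satisfied by an $\alpha$-model, so that the current subformula becomes equivalent to an $\La$-formula in all its models.

By symmetry, it suffices to treat $\tU'(\phi,\psi)$ with $\phi,\psi\in\La$. Add to the constraint the definition of a new variable $p$ as the union of those components of $\psi$ which meet $\neg\phi$. Then apply Lemma~\ref{lem:adj}. The formula
\[
\gamma=\tU(\psi,\psi)\wedge\tF\neg\psi\wedge\neg\tU(\neg\psi,\psi)\wedge\neg\tU(\psi\wedge\neg\tU(\psi,\psi),\psi)
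\]
says that $\psi$ holds from now on up to a gap after which $\neg\psi$ accumulates. Let $I$ be the component of $\psi$ ending at such a gap. Then $\neg\phi$ fails to accumulate after the gap if and only if neither $\neg\phi\wedge\neg\psi$ nor $p$ accumulates there. At the points of $I$, this is expressed by
\[
\varepsilon=\tU(\phi\wedge\neg\psi,\phi\vee\psi)\wedge\bigl((\neg p\wedge\tU(\neg\psi,\neg p))\vee(p\wedge\mathrm{adj})\bigr).
\]
Hence $\tU'(\phi,\psi)$ is equivalent to $\gamma\wedge\tU(\psi\wedge\varepsilon,\psi)$ under the new constraint.

Take an $\alpha$-model of the last constraint. In it, each $\alpha_i$ is equivalent to an $\La$-instance of $\alpha$, and so is true everywhere. Then $\beta$ is true everywhere, contradicting $\tE\neg\beta$.
\end{proof}

Combining Theorems~\ref{thm:plus} and \ref{thm:conservative}, we obtain the main result.

\begin{theorem}\label{thm:main}
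It is decidable, given $\alpha,\beta\in\La$, whether $\beta\in\Lin\oplus\alpha$. In particular, every finitely axiomatizable logic of linear time with Since and Until is decidable.
\end{theorem}

\begin{corollary}\label{cor:properties}
For finitely axiomatized extensions of $\Lin$ or of $\Lin^+$, consistency, inclusion and equality are decidable, and the degree of Kripke-incompleteness is computable. It is also decidable whether $\Lin\oplus\alpha$ is the logic of $(\mathbb{N},<)$, of $(\mathbb{Q},<)$ or of $(\mathbb{R},<)$.
\end{corollary}
\begin{proof}
The first three problems reduce to membership. The last statement follows since the three logics are finitely axiomatizable \cite{Venema,Burgess,Reynolds}. By Theorem~\ref{thm:dichotomy}, computing the degree amounts to deciding whether $\alpha$ is refuted in an infinite model. Let $\tA\alpha$ have rank $k$, and let $n$ be the size of the monoid of $\equiv_k$-classes. A finite refuting word with more than $n$ points has two equivalent prefixes, so it can be pumped. By compactness, $\alpha$ is therefore refuted in an infinite model if and only if it is refuted in a model with more than $n$ points. This is decidable by Fact~\ref{fact:fo}(5).
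\end{proof}

\begin{remark}
Finite axiomatizability cannot be weakened to recursive axiomatizability. Let $\kappa_n$ say that there are exactly $n$ points, and let $I$ be a recursively enumerable, undecidable set of positive integers. The logic $\Lin\oplus\{\neg\kappa_n:n\in I\}$ is recursively axiomatizable, and it contains $\neg\kappa_n$ exactly when $n\in I$.
\end{remark}

\section{Conclusions}\label{sec:con}

We have determined the degree of Kripke-incompleteness of every logic of linear time with Since and Until, and shown that derivability from finitely many axioms is decidable. Both results extend to the Stavi connectives, that is, to the full first-order expressive power. Thus every logic that excludes an infinite frame shares its frames with continuum many others, and yet finite axiom systems can always be compared by an algorithm. Some questions remain.

Our algorithm runs two searches in parallel and gives no complexity bound. The logics of many classes of linear orders are in PSPACE \cite{Rab12}. Is every finitely axiomatizable extension of $\Lin$ in PSPACE? What is the complexity when the axiom is part of the input?

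Kripke-completeness is decidable for finitely axiomatized linear tense logics \cite{WolterP}. Corollary~\ref{cor:properties} decides whether $\Lin\oplus\alpha$ has degree $1$, but we do not know whether its Kripke-completeness is decidable.

Finally, our frames are strict linear orders, as is usual for Since and Until. The decidability theorems concern derivability and do not depend on this convention, but Theorem~\ref{thm:dichotomy} uses it. It would be interesting to know the degrees when frames with clusters are admitted.

\end{document}
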